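\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{question}{Question}

\DeclareMathOperator{\sat}{sat}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}

\title{Hajnal's triangle-free game and the linearity of saturation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\it $F$-saturation game} on a host graph $H$, two players build a maximal $F$-free subgraph of $H$ one edge at a time. One wants it to be large and the other wants it to be small.
The case $H=K_n$, $F=K_3$ is Hajnal's triangle-free game, for which F\"uredi, Reimer, and Seress proved a lower bound of order $n\log n$ in 1991.
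We improve this bound to $ne^{c\sqrt{\log n}}$, and we do so for every clique and every dense host, including $K_{n,n,n}$.
In contrast, we show that ordinary saturation numbers are linear for every graph in complete multipartite hosts, and for Berge copies of every finite family of graphs in every uniformity.
The last result proves a conjecture of English, Gordon, Graber, Methuku, and Sullivan.
\end{abstract}

\section{Introduction}

All graphs and hypergraphs below are finite and simple, and logarithms are natural.
A subgraph $G$ of a {\it host graph} $H$ is {\it $F$-saturated} if it is a maximal $F$-free subgraph of $H$.
The least number of edges in such a subgraph is the {\it saturation number} $\sat(H,F)$.
Erd\H os, Hajnal, and Moon~\cite{EHM} determined $\sat(K_n,K_r)$, and K\'aszonyi and Tuza~\cite{KT} proved that $\sat(K_n,F)=O(n)$ for every graph $F$ with an edge.

Cliques in multipartite hosts were studied by Ferrara, Jacobson, Pfender, and Wenger~\cite{FJPW} and by Gir\~ao, Kittipassorn, and Popielarz~\cite{GKP}.
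Sullivan and Wenger~\cite{SW} determined the saturation numbers of $K_{\ell,\ell,\ell}$ and $K_{\ell,\ell,\ell-1}$ in large complete tripartite graphs, and they raised the problem for other graphs of chromatic number at most $3$.
All of these values are linear in the order of the host.
The examples in~\cite{SW} share one form: a bounded set of vertices has large degree, and the remaining vertices induce a graph of bounded degree.
It is natural to ask how widely such examples exist, and whether they can be built against opposition.

The first question has been open for Berge hypergraphs.
A hypergraph $\cH$ contains a {\it Berge-$F$} if the vertices of $F$ can be mapped injectively into $V(\cH)$ so that the edges of $F$ lie in distinct edges of $\cH$.
For a family $\cF$ of graphs, $\sat_k(n,\text{Berge-}\cF)$ is the least number of edges in an $n$-vertex $k$-uniform hypergraph that is maximal subject to containing no Berge-$F$ with $F\in\cF$.
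English, Gordon, Graber, Methuku, and Sullivan~\cite{EGGMS} conjectured that this number is $O(n)$ for every $k$ and every finite $\cF$.
English, Gerbner, Methuku, and Tait~\cite{EGMT} proved this for single graphs when $k\le5$.
Gerbner, Patk\'os, Tuza, and Vizer~\cite{GPTV} proved it for several classes of graphs, including regular graphs and complete multipartite graphs.

The second question leads to the {\it $F$-saturation game}.
Two players, Max and Min, start from the empty graph and alternately add edges of $H$ without creating a copy of $F$.
Play stops when the graph is $F$-saturated.
Max wants many edges and Min wants few, and $\sat_g(H,F)$ denotes the final number of edges under optimal play.
This version of a game of Hajnal was introduced by F\"uredi, Reimer, and Seress~\cite{FRS}; see~\cite{CKRW} for general hosts and~\cite{HKNS} for other forbidden families.
The original case is $F=K_3$, where the best bounds known to us are
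\[\Omega(n\log n)\le\sat_g(K_n,K_3)\le\left(\tfrac{26}{121}+o(1)\right)n^2.\]
The lower bound is from~\cite{FRS}, and the upper bound is due to Bir\'o, Horn, and Wildstrom~\cite{BHW}.

Our main result is that
\[\sat_g(H,K_r)\ge ne^{c\sqrt{\log n}}\]
for every $r\ge3$ and every $n$-vertex host $H$ of positive density.
In particular, the length of the triangle-free game exceeds $n(\log n)^A$ for every constant $A$.
In Section~\ref{sec:con}, we give constructions that prove linearity for all graphs in complete multipartite hosts and settle the conjecture of~\cite{EGGMS}.
In Section~\ref{sec:game}, which is independent of Section~\ref{sec:con}, we prove the bound for the game.
Section~\ref{sec:end} lists what remains open.

We write $e(G)$ for the number of edges of $G$ and $N_G(v)$ for the neighborhood of $v$.
A {\it vertex cover} of a graph is a set of vertices meeting every edge, and a {\it feedback set} is a set of vertices meeting every cycle.

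\section{Constructions of saturated graphs and hypergraphs}\label{sec:con}

Each construction in this section avoids the forbidden graphs and has the property that {\it every} extension that still avoids them has linear size.
Any maximal extension then bounds the saturation number.
This is the plan of K\'aszonyi and Tuza~\cite{KT}.
We begin with multipartite hosts.

\begin{construction}\label{con:1}
Let $F$ have $t$ vertices and chromatic number $\chi$, where $2\le\chi\le p$.
Let $V_1,\ldots,V_p$ be the partite sets of $K_{n_1,\ldots,n_p}$, all sufficiently large.
For each pair $\{i,j\}$, choose a complete $(\chi-2)$-partite subgraph $B_{ij}$ with classes of size $t$ that avoids $V_i\cup V_j$, and make these subgraphs disjoint.
Let $X_i$ be the set of unused vertices of $V_i$, and join $B_{ij}$ to $X_i\cup X_j$.
The resulting graph is $(\chi-1)$-colorable, and hence it is $F$-free.

Now repeat the following step as long as possible: choose $i\ne j$ and $x\in X_i$ such that joining $x$ to all of $X_j$ creates no copy of $F$, add these edges, and remove $x$ from $X_i$.
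Call the final graph $G_1$.
\end{construction}

\begin{theorem}\label{thm:partite}
Let $F$ be a graph with $2\le\chi(F)\le p$.
There is a constant $C$ such that, for $n_1,\ldots,n_p$ sufficiently large,
\[\sat(K_{n_1,\ldots,n_p},F)\le C(n_1+\cdots+n_p).\]
\end{theorem}

\begin{proof}
Each ordered pair $(i,j)$ is used in fewer than $t$ steps of Construction~\ref{con:1}.
Otherwise $t$ removed vertices, $t$ vertices of $X_j$, and $B_{ij}$ would form a complete $\chi$-partite graph with classes of size $t$, which contains $F$.
Hence only a bounded number of vertices lie outside the final sets $X_1,\ldots,X_p$.
The vertices of each $X_j$ all have the same neighborhood in $G_1$.

Let $G$ be an $F$-saturated subgraph of the host that contains $G_1$.
Suppose that some $x\in X_i$ has $t$ neighbors in $X_j$ in $G$.
Since the construction has stopped, joining $x$ to $X_j$ in $G_1$ creates a copy of $F$.
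Replacing its vertices in $X_j$ by distinct vertices of $N_G(x)\cap X_j$ gives a copy of $F$ in $G$, a contradiction.
Thus $X_1\cup\cdots\cup X_p$ induces a subgraph of $G$ with maximum degree less than $pt$, and the bound follows.
\end{proof}

We next turn to Berge hypergraphs.
Fix $k\ge3$ and a nonempty finite family $\cF$ of graphs, each with at least one edge and at most $t$ vertices.
Let $\beta$ be the least size of a vertex cover of a member of $\cF$, and let $f$ be the least size of a feedback set of a member of $\cF$.
A vertex cover with one vertex removed is a feedback set, so $\beta\ge f+1$.
Vertex covers and feedback sets were already used for this problem in~\cite{EGMT}, and the next construction is the hypergraph form of the one in~\cite{KT}.

\begin{construction}\label{con:2}
Suppose that $f\ge k$.
Partition $n$ vertices into sets $S$ and $X$ with $|S|=\beta-1\ge k$.
Let $\cH_2$ consist of all $k$-sets with at most one vertex in $X$.
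\end{construction}

Now suppose that $1\le f\le k-1$.
Call $(F,S)$ a {\it minimum pair} if $F\in\cF$ and $S$ is a feedback set of $F$ of size $f$.
A component of $F-S$ is {\it heavy} if at least two of its vertices have neighbors in $S$, and it is {\it light} otherwise.
Every minimum pair has a heavy component, since each $s\in S$ lies on a cycle that avoids the rest of $S$.
The {\it weight} of the pair is the largest number of neighbors in $S$ of a vertex in a heavy component.

We use the following known fact~\cite{FLSUW}: for all $b\ge2$ and $d\ge0$, there is a $d$-regular $b$-uniform hypergraph with no Berge cycle of length at most $t$.
(This is trivial for $d\le1$, and otherwise it is the existence of biregular bipartite graphs of large girth.)

\begin{construction}\label{con:3}
Suppose that $1\le f\le k-1$, and fix a minimum pair $(F_0,S)$ of least weight $m$.
Delete the heavy components from $F_0$, and enlarge each remaining edge by $k-2$ new vertices, called {\it pads}.
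Add a set $X$ of new vertices and the following edges:
\begin{enumerate}
\item if $f\le k-2$, cover $X$ by disjoint copies of a fixed $m$-regular $(k-f)$-uniform hypergraph with no Berge cycle of length at most $t$, and add $S$ to each of its edges;
\item if $f=k-1$, fix $s_0\in S$, cover $X$ by disjoint copies of a fixed $(m-1)$-regular graph with no cycle of length at most $t$, and add $S\setminus\{s_0\}$ to each of its edges; also include the edge $S\cup\{x\}$ for each $x\in X$.
\end{enumerate}
Use as many copies as possible, and add a bounded number of isolated vertices so that the order is $n$.
Call this hypergraph $\cH_3$, and let $W$ be the bounded set of vertices outside $S\cup X$.
\end{construction}

In both cases each $x\in X$ lies in exactly $m$ edges of $\cH_3$.
Moreover, any $m$ or fewer vertices of $S$ can be assigned distinct edges among these, each containing the vertex to which it is assigned.

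\begin{theorem}\label{thm:berge}
For every $k\ge3$ and every nonempty finite family $\cF$ of graphs with at least one edge,
\[\sat_k(n,\text{\rm Berge-}\cF)=O(n).\]
\end{theorem}

\begin{proof}
Call a hypergraph {\it free} if it contains no Berge-$F$ with $F\in\cF$.
Let $\cH_0$ be $\cH_2$ if $f\ge k$ and $\cH_3$ if $1\le f\le k-1$.
If $f=0$, let $\cH_0$ be the edgeless hypergraph on an $n$-set $X$.
We show that $\cH_0$ is free, and we then let $\cH$ be a maximal free hypergraph containing it.

Let $\Gamma$ be the graph on $X$ in which two vertices are adjacent if some edge of $\cH$ contains both.
It suffices to show that $\Gamma$ has no subgraph of minimum degree greater than $D=k(k+1)t$.
Indeed, $\Gamma$ then has at most $2^Dn+1$ cliques, counting the empty one, and every edge of $\cH$ is the union of a clique of $\Gamma$ and a subset of the bounded set $V(\cH)\setminus X$.
There are two cases.

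{\bf Case 1:} $f\ge k$.
In a Berge-$F$ in $\cH_2$, the vertices mapped to $S$ would form a vertex cover of size less than $\beta$.
Thus $\cH_2$ is free.

Suppose that $x$ has degree greater than $D$ in $\Gamma$.
Greedily choose neighbors $y_1,\ldots,y_t$ of $x$ and distinct edges of $\cH$ containing the pairs $xy_i$.
Take $F\in\cF$ with a vertex cover of size $\beta$.
Map this cover onto $S\cup\{x\}$, and map the other vertices into $\{y_1,\ldots,y_t\}$.
Order $S$ cyclically.
For $z\in X$ and $s\in S$, represent the pair $zs$ by the edge consisting of $z$ and the $k-1$ consecutive vertices of $S$ starting at $s$; these edges are distinct because $|S|\ge k$.
Represent each pair inside $S$ by an edge of $\cH_2$ through a previously unused vertex of $X$.
This gives a Berge-$F$ in $\cH$, a contradiction.

{\bf Case 2:} $f\le k-1$.
When $f=0$, it is clear that $\cH_0$ is free.
Suppose that $f\ge1$ and that $\cH_3$ contains a Berge-$F$ with $F\in\cF$.
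Let $S'$ be the set of vertices of $F$ mapped to $S$.
No edge of $\cH_3$ meets both $W$ and $X$, so each component of $F-S'$ is mapped into $W$ or into $X$.
No cycle of $F$ is mapped into $X$, by the girth condition.
None is mapped into $W$, since pads have degree $1$ and the light components of $F_0-S$ are trees.
Hence $S'$ is a feedback set of size at most $f$, and $(F,S')$ is a minimum pair.

Consider a heavy component of $F-S'$.
It has two vertices with neighbors in $S'$, and both have degree at least $2$ in $F$.
If the component were mapped into $W$, then these two vertices could not be pads, so they would be vertices of one light component of $F_0-S$ that both have neighbors in $S$.
This is impossible, so every heavy component is mapped into $X$.
Each of its vertices therefore has degree at most $m$ in $F$, and has a neighbor in its own component.
Thus $(F,S')$ has weight at most $m-1$, contrary to the choice of $m$.
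We conclude that $\cH_3$ is free.

Now suppose that $\Gamma$ has a subgraph $\Gamma'$ of minimum degree greater than $D$.
Let $Y$ be the union of the heavy components of $F_0-S$ if $f\ge1$, and let $Y$ be a forest in $\cF$ if $f=0$.
Embed $Y$ in $\Gamma'$ one vertex at a time, so that each new vertex has at most one earlier neighbor, and assign an edge of $\cH$ to each edge of $Y$ as it appears.
Choose each new vertex outside the set of earlier vertices, the edges assigned so far, and the edges of $\cH_0$ through earlier vertices.
At most $D$ vertices are excluded, so this is possible.
The assigned edges are distinct.
No edge of $\cH_0$ contains two of the chosen vertices, so no assigned edge belongs to $\cH_0$.

If $f=0$, we have found a Berge copy of a member of $\cF$.
If $f\ge1$, each vertex of $Y$ has at most $m$ neighbors in $S$, and we represent these adjacencies by its own edges in $\cH_3$.
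The padded edges represent the rest of $F_0$.
In either case $\cH$ is not free, a contradiction.
\end{proof}

\section{The game saturation number of $K_r$}\label{sec:game}

This section is devoted to the main theorem.

\begin{theorem}\label{thm:game}
Let $r\ge3$ and $\varepsilon>0$.
There is a constant $c>0$ such that the following holds for $n$ sufficiently large.
If $H$ has $n$ vertices and at least $\varepsilon n^2$ edges, then, whichever player moves first,
\[\sat_g(H,K_r)\ge ne^{c\sqrt{\log n}}.\]
\end{theorem}

The theorem applies to $K_n$ and to $K_{n,n,n}$.
For comparison, $\sat(K_{n,n,n},K_3)=6n-6$ for large $n$~\cite{FJPW,SW}.

Given $G\subseteq H$, call an edge $xy$ of $H$ {\it closed} if $G$ has a copy of $K_{r-2}$ in $N_G(x)\cap N_G(y)$, and call it {\it open} otherwise.
If $G$ is $K_r$-free, then the legal moves are the open edges outside $G$, and {\it every edge of $G$ is open}.
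Throughout this section, let
\[\lambda=e^{\sqrt{\log n}}.\]

Max will play at random, spreading his moves over the vertices.
Since his edges stay open forever, any small set containing the open edges must contain all of his past choices.
We will show that such a set can be described with only $O(\log\lambda)$ bits for each edge played.
A description this short cannot locate his random edges much more precisely than he chose them.
It follows that doubling the length of the game shrinks the supply of moves by a factor of at most $\lambda^{O(1)}$, so the length can be doubled $\Omega(\sqrt{\log n})$ times.

The description is a container argument in the tradition of Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap}.
The use of a random strategy to prove a bound for a deterministic game follows Bednarska and \L uczak~\cite{BL}.
We need two lemmas, the first of which explains what happens when Max cannot spread his moves.

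\begin{lemma}\label{lem:spread}
Let $L$ be a graph, let $\Delta$ be a positive integer, and let $M>0$.
If $L$ has no subgraph with at least $M$ edges and maximum degree at most $\Delta$, then there is a set $Z_0$ of at most $2M/\Delta$ vertices such that $e(L-Z_0)<M$.
\end{lemma}

\begin{proof}
Let $L'$ be a maximal subgraph of $L$ with maximum degree at most $\Delta$, and let $Z_0$ be the set of vertices of degree $\Delta$ in $L'$.
Since $e(L')<M$, we have $|Z_0|\le2M/\Delta$.
By maximality, every edge of $L-Z_0$ belongs to $L'$.
\end{proof}

\begin{lemma}\label{lem:container}
Let $r\ge3$, let $n$ be sufficiently large, and let $H$ be an $n$-vertex graph.
Let $a\ge\sqrt n$, and let $T$ be an integer with $n/\sqrt{\log n}\le T\le\lambda n$.
There is a family $\cC$ of at most $\lambda^{6rT}$ subgraphs of $H$, each with at most $16an$ edges, that has the following property.

Suppose that $G\subseteq H$ has at most $T$ edges, and that $Z_0$ is a set of vertices such that at most $2an$ edges of $H-Z_0$ are open.
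Then there are $C\in\cC$ and a set $Z$ of at most $|Z_0|+2n/\lambda$ vertices such that every open edge meets $Z$ or belongs to $C$.
\end{lemma}

\begin{proof}
We give a procedure that produces $C$ and $Z$ from $G$ and $Z_0$, and we let $\cC$ be the set of all graphs $C$ that it can produce.

Let $Z_1$ be the set of vertices with degree greater than $2\lambda^2$ in $G$.
Since $e(G)\le\lambda n$, we have $|Z_1|\le n/\lambda$.
A {\it flag} is a pair $(Q,x)$, where $x\notin Z_1$ and $Q$ is the vertex set of a copy of $K_{r-2}$ in $G$ contained in $N_G(x)$.
The number of flags is at most
\[N=n(2\lambda^2)^{r-2}.\]

Start with $Z=Z_0\cup Z_1$ and $C=H-Z$, and with no edges {\it recorded}.
As long as $M=e(C)$ exceeds $16an$, perform a round consisting of the following steps.
\begin{enumerate}
\item Delete from $C$ all vertices of degree greater than $\Delta=2\lambda^2M/n$, and add them to $Z$. Call the remaining graph $C'$.
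\item Choose a set $\cS$ of at most $48N^2/M$ flags, as explained below.
\item List in lexicographic order all pairs $vx$ for which there is $(Q,y)\in\cS$ with $v\in Q$ and $xy\in E(C')$. Record each pair in the list that is an edge of $G$ and has not been recorded before.
\item Delete from $C'$ each edge $xx'$ for which some set $Q$ occurring in $\cS$ has the property that $vx$ and $vx'$ have been recorded, in this round or earlier, for all $v\in Q$. The result is the new graph $C$.
\end{enumerate}
Step 4 deletes only closed edges.
Thus at all times every open edge meets $Z$ or belongs to $C$.

We claim that $\cS$ can be chosen so that at most $M/2$ edges survive the round.
At most $2an<M/8$ edges of $C'$ are open.
For each closed edge $xx'$ of $C'$, fix a copy $Q$ of $K_{r-2}$ in $N_G(x)\cap N_G(x')$.
Since $C'$ avoids $Z_1$, both $(Q,x)$ and $(Q,x')$ are flags; call them the flags {\it of} $xx'$.

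Let $h=M/(8N)$, and note that $h>2a/(2\lambda^2)^{r-2}>3$.
A {\it neighbor} of a flag $(Q,x)$ is a flag $(Q,y)$ with $xy\in E(C')$.
A flag is {\it weak} if it has fewer than $h$ neighbors.
A weak flag is a flag of fewer than $h$ closed edges, so at most $Nh=M/8$ closed edges of $C'$ have a weak flag.

Put each flag into $\cS$ independently with probability $3/h$.
If a neighbor of $(Q,x)$ belongs to $\cS$, then after Step 3 all the edges $vx$ with $v\in Q$ have been recorded.
Hence a closed edge is deleted in Step 4 whenever both of its flags have neighbors in $\cS$.
A flag that is not weak has no neighbor in $\cS$ with probability at most $e^{-3}<1/20$.
Therefore the expected number of surviving closed edges without a weak flag is less than $M/10$.
By Markov's inequality, this number exceeds $M/4$ with probability less than $2/5$, and $|\cS|$ exceeds $6N/h=48N^2/M$ with probability at most $1/2$.
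Choose $\cS$ so that neither event occurs.
At most $M/8+M/8+M/4=M/2$ edges survive, as claimed.

It follows that there are at most $2\log_2n\le\lambda$ rounds.
Step 1 adds at most $n/\lambda^2$ vertices to $Z$ in each round, so at the end $|Z|\le|Z_0|+2n/\lambda$ and $e(C)\le16an$.

It remains to count the possible outputs.
Given $H$ and $a$, the whole procedure can be replayed without knowing $G$ from three pieces of data: the initial set $Z$, the sets $\cS$, and the positions in the lists of the pairs recorded in Step 3.
There are at most $2^n$ choices for the initial set.
Each set $\cS$ has size at most
\[\frac{48N^2}{16an}\le3\sqrt n\,(2\lambda^2)^{2r-4}\le n^{2/3},\]
so there are at most $n^{r\lambda n^{2/3}}\le2^n$ choices for all of these sets together.
Each list has length at most
\[r|\cS|\Delta\le\frac{96r\lambda^2N^2}{n}\le\lambda^{4r}n,\]
so there are at most $\lambda^{4r+1}n$ positions in all.
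Each edge of $G$ is recorded at most once in the entire procedure.
Thus at most $T$ positions are used, and the number of ways to choose them is at most
\[\left(\frac{e\lambda^{4r+1}n}{T}\right)^T\le\lambda^{(4r+2)T}.\]
Finally, $T\ge n/\sqrt{\log n}$ gives $4^n\le\lambda^{2T}$.
Therefore $|\cC|\le\lambda^{(4r+4)T}\le\lambda^{6rT}$.
\end{proof}

With these lemmas we can analyze the strategy of Max.

\begin{proof}[Proof of Theorem~\ref{thm:game}]
We may assume that $\varepsilon<1/2$.
Set
\[B=32\cdot4^{10/\sqrt\varepsilon},\qquad \gamma=\min\left\{\frac1{200r},\frac1{2\log B}\right\},\qquad \Lambda=\lambda^{50r},\qquad J=\left\lfloor\gamma\sqrt{\log n}\right\rfloor.\]
For $0\le j\le J$, let
\[m_j=2^j\left\lfloor\frac{\sqrt\varepsilon\,n}4\right\rfloor,\qquad a_j=\frac{\varepsilon n}{2\Lambda^j},\qquad\theta_j=\frac{\varepsilon}{2B^j},\qquad\Delta_j=\left\lceil\frac{a_j}{\theta_j}\right\rceil.\]
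The choice of $\gamma$ gives $\Lambda^J\le n^{1/4}$ and $2^J\le B^J\le\lambda^{1/2}$.
Thus, for $n$ sufficiently large and all $j\le J$,
\begin{equation}\label{eq:range}
a_j\ge\sqrt n,\qquad\theta_j\ge\frac1\lambda,\qquad\frac{\sqrt\varepsilon\,n}5\le m_j\le\frac{\lambda n}2.
\end{equation}

Stage $0$ consists of the first $m_0$ moves of Max.
For $j\ge1$, stage $j$ consists of his moves numbered $m_{j-1}+1,\ldots,m_j$.
At each move of stage $j$, Max looks for a set of at least $a_jn$ legal edges forming a graph of maximum degree at most $\Delta_j$, and he plays a uniformly random edge of this set.
If there is no such set, and in particular if the game has already ended, we say that he {\it fails} in stage $j$, and we stop the strategy.
Conditioned on all earlier play, a move of stage $j$
\begin{equation}\label{eq:prob}
\text{is a given edge with probability at most }\frac1{a_jn},\text{ and meets a given vertex with probability at most }\frac2{\theta_jn}.
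\end{equation}
Both bounds increase with $j$, so they also hold for the moves of earlier stages.

Fix any deterministic strategy for Min.
We show that, with positive probability, Max never fails.

Before any move of stage $0$, the graph has fewer than $2m_0$ edges, and so it has at most $\sqrt\varepsilon\,n$ nonisolated vertices.
Both ends of an illegal edge are nonisolated.
Hence at least $\varepsilon n^2/2=a_0n$ edges are legal.
Since $\Delta_0=n$, Max does not fail in stage $0$.

Now let $1\le j\le J$, and put $m=m_{j-1}$ and $T=4m=2m_j$.
By~\eqref{eq:range}, we may apply Lemma~\ref{lem:container} with $a=a_j$ and this value of $T$.
Let $\cC$ be the family that it provides, which does not depend on the play.

Suppose that Max fails in stage $j$, and let $G$ be the graph at that moment.
We have $e(G)\le T\le a_jn$.
Lemma~\ref{lem:spread}, applied to the graph of legal edges, gives a set $Z_0$ of at most $2\theta_jn$ vertices such that fewer than $a_jn$ legal edges avoid $Z_0$.
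Every open edge is legal or lies in $G$, so at most $2a_jn$ open edges avoid $Z_0$.
By Lemma~\ref{lem:container} and~\eqref{eq:range}, there are $C\in\cC$ and a set $Z$ with $|Z|\le4\theta_jn$ such that every open edge meets $Z$ or belongs to $C$.
The first $m$ edges played by Max belong to $G$, and so they are open.
Therefore one of the following two events has occurred.

{\bf Case 1:} {\it For some set $Z$ with $|Z|\le4\theta_jn$, at least $m/2$ of the first $m$ edges of Max meet $Z$.}
Fix $Z$.
By~\eqref{eq:prob}, each of these moves meets $Z$ with conditional probability at most $8\theta_j/\theta_{j-1}=8/B$.
There are at most $2^n$ choices for $Z$ and at most $2^m$ choices for the set of moves.
Since $m/2\ge\sqrt\varepsilon\,n/10$, this event has probability at most
\[2^n2^m\left(\frac8B\right)^{m/2}=2^n\left(\frac{32}B\right)^{m/2}\le2^n4^{-n}=2^{-n}.\]

{\bf Case 2:} {\it For some $C\in\cC$, at least $m/2$ of the first $m$ edges of Max belong to $C$.}
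Fix $C$.
By~\eqref{eq:prob}, each of these moves belongs to $C$ with conditional probability at most $16a_j/a_{j-1}=16/\Lambda$.
Since $|\cC|\le\lambda^{24rm}$, this event has probability at most
\[\lambda^{24rm}2^m\left(\frac{16}\Lambda\right)^{m/2}=\left(\frac{64}{\lambda^{2r}}\right)^{m/2}\le2^{-n}\]
for $n$ sufficiently large.

Summing over the stages, Max fails with probability at most $2J\cdot2^{-n}<1$.
Thus no deterministic strategy for Min keeps the game shorter than $m_J$ moves against all play by Max.
The game is finite and has perfect information, so Min has an optimal strategy that is deterministic.
We conclude that, for $n$ sufficiently large,
\[\sat_g(H,K_r)\ge m_J\ge\frac{\sqrt\varepsilon\,n}{10}\,2^{\gamma\sqrt{\log n}}\ge ne^{(\gamma/2)\sqrt{\log n}}.\qedhere\]
\end{proof}

No attempt has been made to optimize the constant $c$.

\section{Conclusion}\label{sec:end}

Theorem~\ref{thm:game} does not determine the length of Hajnal's game, since the upper bound is still quadratic.
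The two main problems are the following.

\begin{question}
Is there a constant $c>0$ such that $\sat_g(K_n,K_3)\ge n^{1+c}$ for large $n$?
Is $\sat_g(K_n,K_3)=o(n^2)$?
\end{question}

In our strategy Max never tries to stop Min from creating vertices of large degree; he only makes their neighborhoods harder to choose.
We expect that a polynomial improvement would require him to attack such vertices directly, but we have not proved this.

The proof of Lemma~\ref{lem:container} uses the fact that, for cliques, an edge is closed by the common neighborhood of its ends alone.
This is false for most of the complete tripartite graphs studied in~\cite{SW}, whose saturation numbers are linear.

\begin{question}
For all positive integers $\ell$, $m$, and $p$, does $\sat_g(K_{n,n,n},K_{\ell,m,p})/n$ tend to infinity?
\end{question}

Finally, English, Gerbner, Methuku, and Tait~\cite{EGMT} extended the linearity conjecture to Berge copies of hypergraphs.
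Theorem~\ref{thm:berge} settles only the case of graphs.

\begin{question}
If $F$ is an $r$-uniform hypergraph and $k>r\ge3$, is $\sat_k(n,\text{Berge-}F)=O(n^{r-1})$?
\end{question}

\end{document}
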